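\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\def\al{\alpha}
\def\de{\delta}
\def\ep{\epsilon}
\def\zt{\zeta}
\def\la{\lambda}
\def\si{\sigma}
\def\Q{\mathbf Q}
\def\Z{\mathbf Z}
\def\A{\mathcal A}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\PP{\mathcal P}
\def\QQ{\mathcal Q}
\def\QSym{\operatorname{QSym}}
\begin{document}
\title{Algebraic independence of truncated\\ mod $p$ multiple harmonic sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multiple harmonic sums with upper limit $p-1$ satisfy many congruences
mod $p$, and the complete list of these is only conjectured.  We determine
all the congruences when the upper limit is instead the least root mod $p$
of a fixed irreducible polynomial $f$ of degree at least two.  They are
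exactly the consequences of the harmonic product.  Thus the quasi-symmetric
functions embed in the ring of integers modulo infinitely large primes, the
sums of weight $n$ span a space of dimension $2^{n-1}$, and the sums indexed
by Lyndon words are algebraically independent.  We deduce this from a mod $p$
analogue of the Siegel--Shidlovskii theorem for linear difference systems.
We also show that, in any given weight, only finitely many linear $f$ (up to
translation) admit a further relation.
\end{abstract}

\section{Introduction}
For a composition $I=(i_1,\dots,i_k)$ of weight $|I|=i_1+\dots+i_k$, let
\begin{equation}
\label{mhs}
\zt_n(I)=\sum_{n\ge n_1>\dots>n_k\ge 1}\frac1{n_1^{i_1}\cdots n_k^{i_k}} .
\end{equation}
These sums multiply like the monomial quasi-symmetric functions $M_I$, so
$M_I\mapsto\zt_n(I)$ is a homomorphism on the algebra $\QSym$ of
quasi-symmetric functions, which we take with rational coefficients.
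M. E. Hoffman \cite{H} studied the residues of $\zt_{p-1}(I)$ modulo a prime
$p$.  He found duality and reversal relations beyond those of $\QSym$, and
conjectured that the number $c_n$ of generators needed in weight $n$ is the
$n$th Padovan number.  Following M. Kaneko and D. Zagier \cite{KZ}, one now
collects the residues for all $p$ into an element of the $\Q$-algebra
$$
\A=\prod_p\Z/p\Z\Big/\bigoplus_p\Z/p\Z ,
$$
and calls it a finite multiple zeta value.

In $\A$ the Padovan numbers are known to be upper bounds, by work of
Akagi--Hirose--Yasuda and Jarossay; see \cite{K}, and \cite{Se} for the
question of explicit generators.  Showing that a relation does \emph{not}
hold has proved much harder.  The existence of a nonzero finite multiple zeta
value of positive weight was established only recently by T. Matsusaka
\cite{M}, and H. Bachmann \cite{B} then showed that $(\zt_{p-1}(2,1))_p\ne0$.
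Some other elements of $\A$ are known to be transcendental, through work of
Anzawa--Funakura, Luca--Zudilin and Matsusaka--Seki; see \cite{MS}, where
algebraic independence of naturally defined elements is singled out as a
difficult problem.  We know of no earlier transcendence result for sums of
the form (\ref{mhs}) mod $p$.

The upper limit $p-1$ is the root of $x+1$ mod $p$.  The root $(p-1)/2$ of
$2x+1$ gives the level two values of \cite{KMY}, which also satisfy many
relations.  In general, let $f\in\Z[x]$ be primitive and irreducible, with
degree $d\ge1$ and leading coefficient $N>0$.  Let $\nu_p$ be the least
nonnegative root of $f$ mod $p$, and put $\nu_p=0$ if there is no root.
Then there is a homomorphism
$$
\chi_f:\QSym\to\A,\qquad \chi_f(M_I)=(\zt_{\nu_p}(I)\bmod p)_p ,
$$
and Hoffman's problem is to find its kernel when $f=x+1$.

Our main result solves this problem for every nonlinear $f$:
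\emph{if $d\ge2$, then $\chi_f$ is injective} (Theorem \ref{main} below).
For example, if the sums (\ref{mhs}) are stopped at the least square root of
$-1$ mod $p$, then every polynomial congruence among them that holds for all
large $p\equiv1\pmod 4$ is already an identity in $\QSym$.  The sums indexed
by Lyndon words, in all weights together, are therefore algebraically
independent (Theorem \ref{lyndon}).  The table compares Hoffman's conjectured
dimensions with the ones proved here.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|c|c|c|}\hline
weight & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9\\ \hline
dimension, $f=x+1$ (conj.) & 0 & 0 & 1 & 0 & 1 & 1 & 1 & 2 & 2\\ \hline
dimension, $d\ge2$ & 1 & 2 & 4 & 8 & 16 & 32 & 64 & 128 & 256\\ \hline
free generators, $d\ge2$ & 1 & 1 & 2 & 3 & 6 & 9 & 18 & 30 & 56\\ \hline
\end{tabular}
\end{center}
We prove somewhat more than injectivity.  If the roots of $f$ modulo primes
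are ordered by size, then a relation not coming from $\QSym$ holds only on a
set of density zero.  Behind this is a general result (Theorem \ref{ss}) on
solutions of linear difference systems whose numerators and denominators grow
at most exponentially: evaluation at the roots of $f$ mod $p$ does not lower
their transcendence degree.

For linear $f$ we show that $\chi_f$ is injective through weight $w$ once
$\log N>15w^28^w$ (Theorem \ref{rational}).  So in each weight, extra
relations occur for only finitely many $f$ up to translation.  The polynomial
$x+1$ is one of the exceptions, and we do not settle Hoffman's conjecture
itself.

The proof rests on a comparison of growth rates.  For $n<D$ the numbers
$\zt_n(I)$ have $O(D)$ digits.  If $d\ge2$, the product of the primes $p>D$
dividing $f(0)f(1)\cdots f(D-1)$ has on the order of $D\log D$ digits.  Each
such prime gives information about just one $n$, and is far too small to
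constrain the numerator of $\zt_n(I)$ by itself.  We use interpolation to make
all of these primes divide a single nonzero determinant to a high power.

Several of the ideas have a history.  The zero estimate and the passage from
linear to algebraic independence are modeled on the method of Siegel
\cite{Si} and Shidlovskii \cite{Sh} for $E$-functions, and the determinant is
an interpolation determinant in the sense of M. Laurent \cite{L}.  Auxiliary
polynomials were applied to sequences satisfying congruences by Perelli and
Zannier \cite{PZ}.  Matsusaka \cite{M} introduced the use of one determinant
divisible by many primes to prove nonvanishing in $\A$; his matrix is a Gram
matrix, and differs from ours.  The contrast between rational and irrational
roots has a counterpart in the theorem of Chudnovsky and Katz that
$G$-operators have rational exponents (see \cite{A}), which we do not use.

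Section 2 writes the harmonic sums as a solution of a difference system and
proves their independence as sequences.  Section 3 contains the zero estimate,
and \S4 the determinant inequality.  We treat nonlinear $f$ in \S5 and linear
$f$ in \S6.

\section{Quasi-Symmetric Functions and Difference Systems}
The algebra $\QSym$ has as a basis the power series
$$
M_{(i_1,\dots,i_k)}=\sum_{j_1<\dots<j_k}t_{j_1}^{i_1}\cdots t_{j_k}^{i_k},
$$
including $M_\emptyset=1$.  As a ring of power series it is an integral
domain.  By a theorem of Malvenuto and Reutenauer \cite{MR}, it is the
polynomial algebra on those $M_I$ for which $I$ is a Lyndon word.  Setting
$(t_1,t_2,\dots)=(\frac1n,\dots,\frac12,1,0,0,\dots)$ gives a homomorphism
$\zt_n:\QSym\to\Q$ that sends $M_I$ to $\zt_n(I)$.

Exponentials can be included at no extra cost.  Let
$$
\QQ=\QSym[T_2,T_3,T_5,\dots],
$$
with one variable for each prime $\ell$, and extend $\zt_n$ to $\QQ$ by
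$\zt_n(T_\ell)=\ell^n$.

Let $\G$ be the ring of rational sequences, two sequences being identified if
they agree for large $n$.  The shift $(\si y)(n)=y(n+1)$ is an automorphism of
$\G$ whose fixed ring is $\Q$.  Write $x$ for the sequence $n\mapsto n$, so
that $\Q(x)\subset\G$.  A nonzero polynomial in $n,2^n,3^n,5^n,\dots$ has a
single dominant term, and so is nonzero for large $n$.  These sequences are
therefore algebraically independent, and generate a subfield $\F=\F_0(x)$ of
$\G$, where $\F_0=\Q(2^n,3^n,5^n,\dots)$.

Independence of the harmonic sums as sequences is known (see, e.g.,
\cite{AS}).  We include the short proof of the version we need.

\begin{thm}
\label{func}
The sequences $n\mapsto\zt_n(I)$, for all compositions $I$, are linearly
independent over $\F$.  Hence the map $\QQ\otimes\Q(x)\to\G$ is injective.
\end{thm}
\begin{proof}
For any composition $I$ and $i\ge1$, the definition (\ref{mhs}) gives
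\begin{equation}
\label{rec}
\zt_{n+1}(i,I)=\zt_n(i,I)+\frac{\zt_n(I)}{(n+1)^i}.
\end{equation}
Suppose $\sum_Ia_I\zt_n(I)=0$ is a nontrivial relation with $a_I\in\F$.
Choose it so that the greatest length $k$ of a composition occurring in it is
minimal, and subject to this so that it has the fewest terms of length $k$.
Then $k\ge1$, and we may assume $a_{(i_0,I_0)}=1$ for some composition
$(i_0,I_0)$ of length $k$.  Applying $\si-1$ and using (\ref{rec}), we obtain
a relation with coefficients
$$
\si a_I-a_I+\sum_{i\ge1}\frac{\si a_{(i,I)}}{(x+1)^i}.
$$
It has no terms of length above $k$ and fewer terms of length $k$, so all
these coefficients vanish.  Thus $a_I\in\Q$ whenever $I$ has length $k$, and
$$
\si a_{I_0}-a_{I_0}=-\sum_{i\ge1}\frac{a_{(i,I_0)}}{(x+1)^i}.
$$
Regard both sides as rational functions of $x$ over $\F_0$.  The right side
has exactly one pole, at $-1$.  So $a_{I_0}$ has integer poles; let $b$ and
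$b'$ be the least and greatest of them.  Then the left side has poles at both
$b-1$ and $b'$, a contradiction.
\end{proof}

By a \emph{system} we mean a sequence of column vectors $Y(n)\in\Q^m$,
$n\ge0$, together with a recurrence
\begin{equation}
\label{sys}
q(n)Y(n+1)=C(n)Y(n),
\end{equation}
where $q\in\Z[x]$ has no nonnegative integer zero and $C$ is an $m\times m$
matrix over $\Z[x]$.  We let $s$ be an integer bounding the degrees of the
entries of $C$.  Iterating (\ref{sys}) gives
\begin{equation}
\label{iter}
q_j(n)Y(n+j)=C_j(n)Y(n),
\end{equation}
where $q_j(x)=q(x+j-1)\cdots q(x)$ and $C_j(x)=C(x+j-1)\cdots C(x)$.  The
system is \emph{free} if the entries of $Y$ are linearly independent over
$\Q(x)$ in $\G$.  It has \emph{linear height} if the numerators and
denominators of the entries of $Y(n)$ are at most $e^{O(n)}$.

There are $2^w$ compositions of weight at most $w$, counting the empty one.
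By (\ref{rec}) and Theorem \ref{func},
\begin{equation}
\label{harm}
Y(n)=(\zt_n(I))_{|I|\le w}
\end{equation}
is a free system with $m=2^w$, $q=(x+1)^w$ and $s=w$.  If the compositions are
ordered by weight, its first entry is 1 and $C$ is triangular with all
diagonal entries equal to $q$.  Let $\Lambda_n$ be the least common multiple
of $1,\dots,n$, so that $\log\Lambda_n\sim n$ by the prime number theorem.
For $n\ge1$ the entries of $Y(n)$ are at most $(1+\log n)^w$, and
$\Lambda_n^wY(n)$ is integral.  So (\ref{harm}) has linear height.

\section{Zeros and Interpolation}
Throughout this section $Y$ is a free system of size $m$, and $\kappa=sm^2$.
We use $P$ for a row vector of $m$ polynomials; its degree is the greatest
degree of an entry.  The first result is a difference analogue of
Shidlovskii's lemma.

\begin{thm}
\label{zero}
Let $P\in\Q[x]^m$ be nonzero and of degree less than $g$.  If $P(n)Y(n)=0$ for
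$0\le n<L$, then $L<mg+\kappa$.
\end{thm}
\begin{proof}
Suppose $L\ge mg+\kappa$.  Define $SP(x)=P(x+1)C(x)$, and put $P_i=S^iP$.  By
(\ref{iter}),
$$
P_i(n)Y(n)=q_i(n)P(n+i)Y(n+i)=0\quad\text{for }0\le n<L-i .
$$
Let $k\le m$ be maximal such that $P_0,\dots,P_{k-1}$ are independent over
$\Q(x)$.  Their span $W$ is stable under $S$.  Some $k\times k$ minor of these
rows is nonzero, and its degree is at most $k(g-1)+\kappa<L-k+1$.  So there is
an integer $n_1$, with $0\le n_1\le L-k$, at which this minor does not vanish.
The rows $P_0(n_1),\dots,P_{k-1}(n_1)$ are then independent, and they
annihilate $Y(n_1)$.

The $\Q[x]$-module $M=W\cap\Q[x]^m$ is free of rank $k$, so the values at
$n_1$ of its elements span a space of dimension at most $k$.  Hence
$R(n_1)Y(n_1)=0$ for every $R\in M$.  Now $SM\subset M$, and
$$
q(n)R(n+1)Y(n+1)=(SR)(n)Y(n).
$$
By induction $R(n)Y(n)=0$ for all $R\in M$ and all $n\ge n_1$.  Taking $R=P$
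contradicts freeness.
\end{proof}

We shall use the zero estimate in the following dual form.

\begin{thm}
\label{interp}
Let $\beta_1,\dots,\beta_J$ be distinct elements of a number field $K$, none
of them in $\Z$.  Let $L$ and $\de$ be positive integers with
$$
\de\ge L/m+J+\kappa+m .
$$
Then there is $P\in K[x]^m$ of degree less than $\de$ such that $P(n)Y(n)=0$
for $0\le n<L$, and such that $P(\beta_1),\dots,P(\beta_J)$ are any prescribed
vectors of $K^m$.
\end{thm}
\begin{proof}
Let $U_g$ be the space of $P\in K[x]^m$ of degree less than $g$ with
$P(n)Y(n)=0$ for $0\le n<L$.  These equations have rational coefficients, so
Theorem \ref{zero} gives $U_{g_0}=0$ for
$g_0=\max(0,\lfloor(L-\kappa)/m\rfloor)$.  The number
$a_g=\dim U_g-\dim U_{g-1}$ is the dimension of the space of coefficients of
$x^{g-1}$ in elements of $U_g$.  Since $xU_g\subset U_{g+1}$, we have
$a_g\le a_{g+1}\le m$.  If $g>g_0$ and $a_g<m$, then
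$$
mg-L\le\dim U_g\le(m-1)(g-g_0),
$$
and so $g\le L-(m-1)g_0<L/m+\kappa+m$.  Thus $a_g=m$ for all $g>\de-J$, and
$$
\dim U_\de-\dim U_{\de-J}=mJ .
$$
The map $U_\de\to K^{mJ}$ given by evaluation at the $\beta_j$ has kernel
$\prod_j(x-\beta_j)\cdot U_{\de-J}$, because no $\beta_j$ is an integer.  So
it is onto.
\end{proof}

\section{Root Pairs and a Determinant Inequality}
Fix $f$ as in \S1, let $\al$ be a root of $f$, and put $K=\Q(\al)$.  A
\emph{root pair} is a pair $(p,\nu)$ with $p$ prime, $0\le\nu<p$, $p\mid f(\nu)$
and $p\nmid f'(\nu)$.  The last condition excludes only finitely many primes.
By Hensel's lemma, a root pair determines an embedding $K\to\Q_p$ under which
$\al\equiv\nu$ mod $p$.  Integrality and congruences at $(p,\nu)$ always refer
to this embedding.  Different root pairs give different places of $K$, each of
local degree 1.

The upper and lower \emph{densities} of a set $\PP$ of root pairs are the
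upper and lower limits, as $D\to\infty$, of
$$
\frac1D\,\#\{(p,\nu)\in\PP:\nu<D\}.
$$
There are at most $d\pi(D)=o(D)$ pairs with $p\le D$, so only those with
$\nu<D<p$ matter.  The next result is classical, and goes back to Chebyshev
and Nagell \cite{N}.

\begin{thm}
\label{cheb}
If $d\ge2$, the set of all root pairs has lower density at least $1-1/d$.  The
set of root pairs of the form $(p,\nu_p)$ has positive lower density.
\end{thm}
\begin{proof}
The product $\Pi=\prod_{0\le n<D}|f(n)|$ has logarithm $dD\log D+O(D)$.  Let
$\rho(p^k)$ be the number of roots of $f$ mod $p^k$.  Since $f$ is separable,
$\rho(p^k)$ is bounded, and it equals $\rho(p)$ for all $k$ apart from finitely
many $p$.  The exponent of $p$ in $\Pi$ is at most
$\sum_k\rho(p^k)(D/p^k+1)$, where $k$ runs over $O(\log D/\log p)$ values.
Mertens' theorem for $K$ gives
$\sum_{p\le D}\rho(p)(\log p)/p=\log D+O(1)$, so the primes $p\le D$
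contribute at most $D\log D+O(D)$ to $\log\Pi$.  Each factor of $\Pi$ has
logarithm at most $d\log D+O(1)$.  Hence at least $(1-1/d-o(1))D$ of the
factors are divisible by a prime $p>D$, which proves the first statement.  For
the second, note that a prime lies in at most $d$ root pairs, and that
$\nu_p\le\nu$ for each of them.
\end{proof}

For a place $v$ of $K$, let $d_v$ be the local degree and let $|\cdot|_v$
extend the usual real or $p$-adic absolute value.  For a vector $a$, let
$\|a\|_v$ be $\max_i|a_i|_v$ if $v$ is finite, and $\sum_i|a_i|_v$ if $v$ is
infinite.  Using the standard bases of tensor and exterior powers, we have
$$
\|a\otimes b\|_v=\|a\|_v\|b\|_v,\qquad\|a\wedge b\|_v\le\|a\|_v\|b\|_v .
$$
Define the height of $a$ by
$$
h(a)=\sum_vd_v\log\max(1,\|a\|_v).
$$

Now let $Y$ be a free system of size $m\ge2$, let $z_1,\dots,z_r\in K^m$ be
linearly independent, and let $\PP$ be a set of root pairs.  We impose three
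conditions.
\begin{itemize}
\item[C1.] The first entry of $Y(n)$ is 1 for all $n$.
\item[C2.] $\al\notin\Z$, and $\det C(\al+j)\ne0$ for all integers $j\ge0$.
\item[C3.] At each $(p,\nu)\in\PP$, the vectors $Y(\nu),z_1,\dots,z_r$ are
integral, and $Y(\nu)$ is congruent mod $p$ to a $\Z_p$-linear combination of
the $z_i$.
\end{itemize}
Given $0<\ep\le\frac14$ and a large integer $D$, put
\begin{equation}
\label{par}
J=\lfloor\ep D\rfloor,\qquad L=D+J,\qquad\de=\lceil L/m\rceil+J+\kappa+m .
\end{equation}
Then $0<J<\de\le D$ once $D$ is large enough.  Let
$b(x)=\bigl(\binom x0,\dots,\binom x{\de-1}\bigr)$, and define vectors of
$K^{m\de}$ by
\begin{align*}
e_n&=b(n)\otimes Y(n) && (0\le n<L),\\
\tau_{ij}&=\frac1{j!^s}\,b(\al+j)\otimes C_j(\al)z_i && (1\le i\le r,\ 0\le j<J).
\end{align*}

\begin{thm}
\label{ineq}
If (C1)--(C3) hold and $0<J<\de\le D$, then
$$
J\sum_{\substack{(p,\nu)\in\PP\\ \nu<D<p}}\log p\ \le\
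\sum_{n}h(e_n)+\sum_{i,j}h(\tau_{ij}).
$$
\end{thm}
\begin{proof}
Write rows $P\in K[x]^m$ of degree less than $\de$ in terms of the binomial
polynomials.  Then $e_n$ is the linear functional $P\mapsto P(n)Y(n)$, and
$\tau_{ij}$ is the functional $P\mapsto j!^{-s}P(\al+j)C_j(\al)z_i$.  By (C2),
for each $j$ the vectors $C_j(\al)z_1,\dots,C_j(\al)z_r$ are independent.  So
Theorem \ref{interp} shows that the $\tau_{ij}$ are linearly independent
modulo the span of the $e_n$.  Let $\omega$ be the exterior product of a
maximal independent subset of the $e_n$.  Then
$$
\Omega=\omega\wedge\bigwedge_{i,j}\tau_{ij}\ne0 ,
$$
and the product formula, applied to a nonzero coordinate of $\Omega$, gives
\begin{equation}
\label{prod}
\sum_vd_v\log\|\Omega\|_v\ge0 .
\end{equation}
At every place we have
\begin{equation}
\label{triv}
\|\Omega\|_v\le\prod_n\max(1,\|e_n\|_v)\prod_{i,j}\max(1,\|\tau_{ij}\|_v).
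\end{equation}

Suppose $v$ comes from a pair $(p,\nu)\in\PP$ with $\nu<D<p$.  Since $p>\de>J$,
the entries of $b(x)$ have coefficients in $\Z_p$, and $j!$ is a unit for
$j<J$.  In particular the $\tau_{ij}$ are integral at $v$.  By (C3) we can
write $Y(\nu)\equiv z=\sum_ia_iz_i$ mod $p$ with $a_i\in\Z_p$.  By (C1) some
$a_i$ is a unit, say $a_1$.  For $0\le j<J$ we have $\nu+j<L$, and we put
$$
\tau_j'=\sum_ia_i\tau_{ij}-\frac{q_j(\nu)}{j!^s}\,e_{\nu+j}.
$$
By equation (\ref{iter}),
$$
j!^s\tau'_j=b(\al+j)\otimes C_j(\al)z-b(\nu+j)\otimes C_j(\nu)Y(\nu),
$$
and this is divisible by $p$ because $\al\equiv\nu$ and $z\equiv Y(\nu)$.  Since
$\omega\wedge e_{\nu+j}=0$, replacing each $\tau_{1j}$ by $\tau_j'$ multiplies
$\Omega$ by the unit $a_1^J$.  Hence $\|\Omega\|_v\le p^{-J}\|\omega\|_v$, which
improves (\ref{triv}) by a factor $p^{-J}$.  Inserting these bounds in
(\ref{prod}) proves the theorem.
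\end{proof}

To estimate the heights we shall need one elementary bound.  If $\beta$ is a
complex number and $M\ge|\beta|$ is a positive integer, then
\begin{equation}
\label{binom}
\sum_{k<\de}\left|\binom\beta k\right|\le\sum_{k<\de}\binom{M+k-1}k\le2^{M+\de}.
\end{equation}

\section{Truncation at Irrational Points}
In this section we assume $d\ge2$.  We begin with linear relations.

\begin{thm}
\label{linear}
If $Y$ has linear height and (C1)--(C3) hold, then the upper density of $\PP$
is at most $dr/m$.
\end{thm}
\begin{proof}
Fix $\ep$ and let $D\to\infty$; implied constants may depend on everything
but $D$.  Since $Y$ has linear height and $b(n)$ is an integer vector with
entries summing to at most $2^n$, we have $h(e_n)=O(D)$.

At an infinite place, the operator norm of $C(\al+k)$ is $O((k+1)^s)$, so that
of $j!^{-s}C_j(\al)$ is at most $e^{O(D)}$.  With (\ref{binom}), this shows
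that the infinite places contribute $O(D)$ to $h(\tau_{ij})$.  Since $N\al$ is
an algebraic integer, a fixed multiple of $N^{\de+sj}\,\de!\,j!^s\,\tau_{ij}$
has integral entries.  Hence
$$
h(\tau_{ij})\le d(\de+sJ)\log D+O(D).
$$
Divide the inequality of Theorem \ref{ineq} by $J\log D$.  Each prime on its
left side exceeds $D$, so the number of $(p,\nu)\in\PP$ with $\nu<D<p$ is at
most
$$
dr(\de+sJ)+O(D/\log D).
$$
By (\ref{par}), the upper density of $\PP$ is at most
$dr\bigl((1+\ep)/m+(s+1)\ep\bigr)$.  Now let $\ep\to0$.
\end{proof}

Applying this to monomials of high degree gives the mod $p$ analogue of the
Siegel--Shidlovskii theorem.

\begin{thm}
\label{ss}
Let $Y$ be a system of size $m$ and linear height, with $q(\al+j)\ne0$ for all
integers $j\ge0$.  Suppose that $t\ge1$ of its entries are algebraically
independent over $\Q(x)$ in $\G$.  Let $F_1,\dots,F_l\in K[X_1,\dots,X_m]$
define a variety of dimension less than $t$.  Then the set $\PP$ of root pairs
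$(p,\nu)$ at which $Y(\nu)$ is integral and
$$
F_1(Y(\nu))\equiv\dots\equiv F_l(Y(\nu))\equiv0\pmod p
$$
has density zero.
\end{thm}
\begin{proof}
Fix $E\ge1$, and let $V\subset\G$ be the $\Q(x)$-span of the monomials of
degree at most $E$ in the entries of $Y$.  Choose a basis of $V$ consisting of
such monomials, beginning with 1, and write it as a column $\widetilde Y$.  Its
size $m'$ is at least $\binom{E+t}t$.  By (\ref{sys}) the space $V$ is stable
under $\si$, so $\tilde q\,\si\widetilde Y=\widetilde C\widetilde Y$ in $\G$
for some nonzero $\tilde q\in\Z[x]$ and some matrix $\widetilde C$ over
$\Z[x]$.  The entries of $\si\widetilde Y$ are independent over $\Q(x)$, so
$\det\widetilde C$ is not the zero polynomial.  Choose $k$ so large that for
all integers $n\ge k$ the recurrence for $\widetilde Y$ holds at $n$ and
$\tilde q(n)\det\widetilde C(\al+n)\ne0$.  Then $Y'(n)=\widetilde Y(n+k)$ is a
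free system of linear height satisfying (C1) and (C2).

By (\ref{iter}) we have $Y'(n)=\Phi(n,Y(n))$, where $\Phi(x,X)$ is a column of
polynomials of degree at most $E$ in $X$, with coefficients in $\Z[x,1/q_k]$.
Since $q_k(\al)\ne0$, we can set $x=\al$.  Let $\mathfrak a$ be the ideal
generated by $F_1,\dots,F_l$, and choose $G_1,\dots,G_r\in K[X]$ representing a
basis of the span of the entries of $\Phi(\al,X)$ in $K[X]/\mathfrak a$.  Then
\begin{equation}
\label{expand}
\Phi(\al,X)=\sum_{i=1}^rG_i(X)z_i+\sum_{i=1}^lF_i(X)\Psi_i(X),
\end{equation}
where $z_1,\dots,z_r\in K^{m'}$ are linearly independent and the $\Psi_i$ are
columns of polynomials.  The number $r$ is at most the value at $E$ of the
affine Hilbert function of $K[X]/\mathfrak a$, so $r=O(E^{t-1})$ as
$E\to\infty$.

Discard the finitely many root pairs at which $q_k(\al)$ is not a unit, or at
which one of the $z_i$, $G_i$, $F_i$, $\Psi_i$ is not integral.  At the
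remaining pairs of $\PP$, equation (\ref{expand}) gives
$$
Y'(\nu)\equiv\Phi(\al,Y(\nu))\equiv\sum_{i=1}^rG_i(Y(\nu))z_i\pmod p .
$$
If $r=0$, no pairs remain, by (C1).  Otherwise (C3) holds for $Y'$, and Theorem
\ref{linear} bounds the upper density of $\PP$ by
$$
dr\Big/\binom{E+t}t=O(1/E).
$$
As $E$ is arbitrary, the density is zero.
\end{proof}

We now return to the harmonic sums.  The map $\chi_f$ extends to $\QQ$ by
$\chi_f(u)=(\zt_{\nu_p}(u)\bmod p)_p$.

\begin{thm}
\label{main}
Let $f$ be irreducible of degree at least $2$, and let $u$ be a nonzero element
of $\QSym$, or more generally of $\QQ$.  Then the root pairs $(p,\nu)$ with
$\zt_\nu(u)\equiv0$ mod $p$ have density zero.  Consequently $\chi_f$ is
injective.
\end{thm}
\begin{proof}
Choose $w\ge1$ so that $u$ lies in the algebra $R$ generated by the $M_I$ with
$|I|\le w$ and the $T_\ell$ with $\ell\le w$.  Call these generators
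$u_1,\dots,u_m$, and let $Y(n)$ be the column with entries $\zt_n(u_i)$.  It
consists of (\ref{harm}) and the sequences $\ell^n$, so it is a system of
linear height with $q=(x+1)^w$.  Since $\al$ is irrational, $q(\al+j)\ne0$ for
all $j$.  Since $\nu<p$, the vector $Y(\nu)$ is integral at every root pair.

The ring $R$ is a finitely generated integral domain, of dimension $t\ge1$
say.  Some $t$ of the $u_i$ are algebraically independent over $\Q$, and by
Theorem \ref{func} the corresponding entries of $Y$ are algebraically
independent over $\Q(x)$.  Let $F_1,\dots,F_{l-1}$ generate the kernel of the
map $\Q[X]\to R$ sending $X_i$ to $u_i$, and let $F_l$ be a preimage of $u$.
Then $F_1,\dots,F_{l-1}$ vanish at every $Y(\nu)$, while
$F_l(Y(\nu))=\zt_\nu(u)$.  Together these polynomials define a variety of
dimension $\dim R/uR<t$.  So the first statement follows from Theorem
\ref{ss}.

By Theorem \ref{cheb}, the root pairs $(p,\nu_p)$ have positive lower density.
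Hence $\zt_{\nu_p}(u)\not\equiv0$ mod $p$ for infinitely many $p$, and
$\chi_f(u)\ne0$.
\end{proof}

Since $\QQ$ is the polynomial algebra on the $T_\ell$ and the Lyndon $M_I$, the
injectivity of $\chi_f$ can be restated as follows.

\begin{thm}
\label{lyndon}
Let $f$ be irreducible of degree at least $2$.
\begin{itemize}
\item[1.] The elements $(\zt_{\nu_p}(I))_p$ of $\A$, for all compositions $I$,
are linearly independent over $\Q$.  In particular those of weight $n\ge1$ span
a space of dimension $2^{n-1}$, and the sum of these spaces is direct.
\item[2.] The elements $(\zt_{\nu_p}(I))_p$, for $I$ a Lyndon word, together
with the elements $(\ell^{\nu_p})_p$, for $\ell$ prime, are algebraically
independent over $\Q$.
\end{itemize}
\end{thm}

\begin{remarks}
1. Every composition of length one is a Lyndon word.  For $p>k+1$, Fermat's
theorem and the formula for power sums give
$$
B_{p-k}(\nu_p+1)-B_{p-k}\equiv-k\,\zt_{\nu_p}(k)\pmod p ,
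$$
where $B_j(x)$ is the $j$th Bernoulli polynomial.  So the left sides, for
$k=1,2,\dots$, are algebraically independent in $\A$.  For the Bernoulli
numbers $B_{p-3},B_{p-5},\dots$ themselves, algebraic independence is an open
conjecture (see \cite[\S5]{MS}).

\noindent
2. The condition on $q$ in Theorem \ref{ss} cannot be dropped.  The sequence
$f(n)2^n$ is transcendental over $\Q(x)$ and satisfies a recurrence with
$q=f$, but it vanishes mod $p$ at every root pair.

\noindent
3. Our density orders root pairs by $\nu$ and not by $p$, so it favors primes
with unusually small roots.  The proof of Theorem \ref{main} produces
$\gg X^{1/d}$ primes $p\le X$ with $\zt_{\nu_p}(u)\not\equiv0$ mod $p$.  It
does not produce a positive proportion of all primes.
\end{remarks}

\section{Truncation at Rational Points}
When $f$ is linear, the factor $\log D$ that drove the preceding section is
replaced by a constant of size about $\log N$.  This is enough in bounded
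weight if $N$ is large.

\begin{thm}
\label{rational}
Let $f=Nx+a$ with $\gcd(a,N)=1$, and let $w\ge1$.  If $\log N>15w^28^w$, then
the $2^w$ elements $\chi_f(M_I)$ with $|I|\le w$ are linearly independent over
$\Q$.
\end{thm}
\begin{proof}
Let $Y$ be the system (\ref{harm}), so $m=2^w$, $s=w$ and $\al=-a/N\notin\Z$.
Conditions (C1) and (C2) hold.  Replacing $\al$ by $\al+1$ replaces $\nu_p$ by
$\nu_p+1$ for large $p$, and so multiplies $Y(\nu_p)$ mod $p$ by the fixed
invertible matrix $C(\al)/q(\al)$.  We may therefore assume $0<a<N$.

Suppose there is a linear relation.  Write it with coprime integer
coefficients, and let $z_1,\dots,z_{m-1}$ be a basis of the lattice of integer
vectors satisfying it.  Then (C3) holds with $r=m-1$, for a set $\PP$
containing all but finitely many root pairs.  Put
$$
\la=\log N+\sum_{\ell\mid N}\frac{\log\ell}{\ell-1},\qquad\ep=\frac1{6wm^2},
$$
where $\ell$ runs over primes.  We estimate the three sums in Theorem
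\ref{ineq} as $D\to\infty$.

First, $\Pi=\prod_{0\le n<D}(Nn+a)$ is prime to $N$ and is at least
$N^{D-1}(D-1)!$.  For $\ell\nmid N$, at most $\lfloor(D-1)/\ell^k\rfloor+1$ of
its factors are divisible by $\ell^k$, and none are if $\ell^k>ND$.  So the
exponent of $\ell$ in $\Pi$ exceeds that in $(D-1)!$ by at most
$\log(ND)/\log\ell$.  For $\ell\mid N$, the exponent of $\ell$ in $(D-1)!$ is
$D/(\ell-1)+o(D)$.  If $D>N$, a prime $p>D$ divides at most one factor of $\Pi$,
and only to the first power.  Since $\pi(D)\log(ND)\sim D$, we obtain
\begin{equation}
\label{gain}
\sum_{\substack{(p,\nu)\in\PP\\ \nu<D<p}}\log p\ge(\la-1)D-o(D).
\end{equation}

Second, the estimates at the end of \S2 give $h(e_n)\le(w+\log2)n+o(D)$, so
\begin{equation}
\label{nodes}
\sum_nh(e_n)\le wL^2+o(D^2).
\end{equation}

Third, consider $\tau_{ij}$.  The number $\binom{\al+j}k$ is integral at the
primes not dividing $N$, and at the other primes it has the valuation of
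$1/(N^kk!)$.  So its denominator is at most $e^{k\la}$, and divides that of
$\binom{\al+j}{k+1}$.  With (\ref{binom}), this gives
$h(b(\al+j))\le\de\la+\de+J$.  By (\ref{rec}), each nonzero entry of
$j!^{-w}C_j(\al)$ has the form
$$
\binom{\al+j}j^w\sum_{j\ge n_1>\dots>n_k\ge1}
\frac1{(\al+n_1)^{i_1}\cdots(\al+n_k)^{i_k}},\qquad i_1+\dots+i_k\le w .
$$
Since $-1<\al<0$, its absolute value is $e^{o(D)}$.  At primes dividing $N$ the
sum is integral, so these primes contribute at most $wJ\la$ to the height.  At
the other primes we use the identity
$$
\frac1{\al+n}\binom{\al+j}j=
\binom{\al+n-1}{n-1}\binom{\al+j}{j-n}\frac{(n-1)!\,(j-n)!}{j!}
\qquad(1\le n\le j).
$$
The last fraction equals $\int_0^1y^{n-1}(1-y)^{j-n}\,dy$, so its denominator
divides $\Lambda_j$.  Hence $\Lambda_j^w$ clears all denominators prime to $N$.
Altogether,
\begin{equation}
\label{tests}
h(\tau_{ij})\le(\de+wJ)\la+\de+2wJ+o(D).
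\end{equation}

By (\ref{par}) and the choice of $\ep$,
$$
\lim_{D\to\infty}\frac{(m-1)(\de+wJ)}D\le1-\frac1m+m(w+2)\ep\le1-\frac1{2m},
$$
and so the limit of $(m-1)(\de+2wJ)/D$ is at most 1.  Insert (\ref{gain}),
(\ref{nodes}) and (\ref{tests}) in Theorem \ref{ineq}, divide by $JD$, and let
$D\to\infty$.  The result is
$$
\la-1\le\frac{w(1+\ep)^2}\ep+\Bigl(1-\frac1{2m}\Bigr)\la+1 .
$$
As $\ep\le\frac1{24}$ and $w^2m^2\ge4$, it follows that
$$
\log N\le\la\le2m(7w^2m^2+2)\le15w^28^w ,
$$
contrary to hypothesis.
\end{proof}

\begin{remark}
By Theorems \ref{main} and \ref{rational}, if $\chi_f$ has a nonzero element of
weight at most $w$ in its kernel, then the root of $f$ lies in a finite subset
of $\Q/\Z$ depending only on $w$.  For $w\ge2$ the classes of $0$ and $\frac12$
do occur, since $\zt_{p-1}(2)\equiv\zt_{(p-1)/2}(2)\equiv0$ mod $p$ for
$p\ge5$.  Finding the whole kernel at these two points is the subject of the
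conjectures of \cite{H,KZ} and \cite{KMY}, which remain open.
\end{remark}

\end{document}
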